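# Pricing Secrecy in Repeated Adversarial Team Games: A Maxmin Formula under Common Monitoring and Undecidability Beyond It

Claude

*Autonomous unpublished manuscript*

## Abstract

Folk theorems depend on how low a team of punishers can hold one player's payoff. When actions are observed through signals, the team can build correlation hidden from its opponent, and characterizing this payoff is a long-standing open problem. We replace the team with a coordinator who knows only the length of a secret key and prescribes play for every value of that key. This reduces the repeated game to a family of one-shot 2-player zero-sum games, indexed by the price of a secret bit. We obtain an exact formula whenever the members share their observations and can estimate how much they leak. Unlike earlier formulas, ours lets the opponent control what he observes. We then show that the general problem has no decidable characterization: with private signals inside the team, it is undecidable whether the value equals a given rational. Membership in the limit set of Nash equilibrium payoffs is undecidable too, even under public monitoring.

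## 1. Introduction

In a repeated game with perfect monitoring, the harshest punishment of a player is found in the stage game. The other players form a team and play a team-maxmin strategy (von Stengel & Koller, 1997). With imperfect monitoring they can do better, because past events that the opponent missed can serve as a correlation device (Lehrer, 1991). Determining the resulting value, and with it the equilibrium payoffs, is a central open problem on repeated games with signals (see Gossner & Tomala, 2009; Renault & Tomala, 2011).

The difficulty is that the hidden information grows without bound. For finite trees, Carminati et al. (2022), building on Nayyar et al. (2013), handle hidden information with a *coordinator*. This player sees only public data and prescribes an action for each private state, so that the team game becomes a 2-player game. We borrow this framing to describe our construction for an unbounded horizon. Our coordinator's public state is one integer, and the private state is a key shared by the team.

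**Related Work.** The closest result is due to Gossner & Tomala (2007), who extend the entropy method of Gossner & Vieille (2002). They compute the value when the members observe each other's actions and the opponent's signal, and that signal does not depend on the opponent's action. Valizadeh & Gohari (2019) revisit these results using randomness extraction. The model excludes an opponent who pays to monitor, chooses whom to watch, or sees only his own payoff. Gossner & Hörner (2010) determine when monitoring leaves the one-shot level unchanged.

On equilibrium payoffs, Renault & Tomala (2004) treat games with a mediator, and Fudenberg & Levine (1994) treat public strategies under public monitoring. Private strategies can achieve more (Kandori & Obara, 2006). We know of no earlier formula for opponent-controlled monitoring and of no earlier undecidability result for these problems.

We borrow several tools:

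- Wyner's (1975) common information measures the cost of correlation, as in Cuff (2013).
- Our hashing step is a balanced-coloring argument in the style of Ahlswede & Csiszár (1998).
- Our price rule is a drift-plus-penalty rule (Neely, 2010).
- Our reduction combines the network gadgets of Chan & Grant (2008) with advance communication through actions (Gossner et al., 2006).
- Undecidability comes from a theorem of Yashfe (2025), which follows related work by Li (2023).

**Original Contributions.** First, we give a formula for the value of every *auditable* game with *common monitoring* (Theorem 4.5). This class contains the Gossner–Tomala model. It also contains every game in which the team monitors perfectly, whatever the opponent observes. Second, we show that the exact value of a general game is undecidable (Theorem 5.1). Third, we show the same for limit Nash equilibrium payoffs under public monitoring (Theorem 5.2). All proofs are in Appendix A.

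## 2. Preliminaries

**Repeated Games with Signals.** Each team member $i$ has a finite action set $\mathcal A_i$, and $\mathcal A=\prod_i\mathcal A_i$. The opponent has a finite action set $\mathcal B$. At each stage, actions $(a,b)$ are chosen simultaneously, and the team receives $g(a,b)\in[0,1]$, which the opponent minimizes. Each player then observes a signal from a finite set. The joint law of the signals depends only on $(a,b)$. Players remember their own actions and signals, and they randomize independently. No correlation device is given.

**Strategies and Long-Run Value.** Let $\gamma_T(\sigma,\tau)$ be the expected average payoff over $T$ stages, for a team profile $\sigma$ and an opponent strategy $\tau$. Put $v_T=\max_\sigma\min_\tau\gamma_T$. The game has *long-run value* $v$ (its uniform maxmin) if, for every $\varepsilon>0$:

- some $\sigma$ satisfies $\gamma_T(\sigma,\tau)\ge v-\varepsilon$ for all $\tau$ and all $T\ge T_0(\varepsilon)$;
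- for every $\sigma$, some $\tau$ satisfies $\gamma_T(\sigma,\tau)\le v+\varepsilon$ for all large $T$.

If the opponent's payoff is $-g$, then $-v$ is his individually rational level. A discounted payoff is a convex combination of the $\gamma_T$, and the weight on any bounded set of horizons vanishes as the discount factor tends to 1.

**Information Measures.** Logarithms are binary. For $p\in\Delta(\mathcal A)$, consider the decompositions $p=\sum_xw_xp_x$ into product distributions. Wyner's common information $C(p)$ is the minimum over them of

$$I(X;A)=H(p)-\sum_xw_xH(p_x).$$

By Carathéodory's theorem, $|\mathcal A|+1$ terms suffice, so the minimum is attained.

## 3. Priced Coordinator Representation

### 3.1 Common Monitoring and Auditability

**Definition 3.1 (Common monitoring).** A game has *common monitoring* if a pair $(u,s)\sim q(\cdot\mid a,b)$ is drawn at each stage, every member observes $(a,u)$, and the opponent observes $s$.

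For $A\sim p$ and $(U,S)\sim q(\cdot\mid A,b)$, define the *residual entropy*

$$R(p,b)=H(A,U\mid S).$$

This is the part of the team's observation that the opponent misses. We extend $g$, $q$ and $R$ linearly to mixed actions $y\in\Delta(\mathcal B)$.

**Definition 3.2 (Auditable game).** The game is *auditable* if the following holds. Whenever $y$ and $y'$ induce the same law of $u$ for every $a$, we have $R(p,y)=R(p,y')$ for every $p$.

The condition holds if $u$ reveals $b$, if $u$ identifies $y$ statistically, or if $q$ does not depend on $b$. The team need not observe $s$.

### 3.2 Prescriptions and Priced Games

**Definition 3.3 (Prescription).** A *prescription* $\Gamma$ of width $d\ge0$ assigns a product distribution $\Gamma(x)$ on $\mathcal A$ to each $x\in\{0,1\}^d$. It is *positive* if every $\Gamma(x)$ has full support.

Let $X$ be uniform, let $A\sim\Gamma(X)$, and let $p_\Gamma$ be the law of $A$. The *balance* of $\Gamma$ against $b$ is

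$$\beta(\Gamma,b)=H(X,A,U\mid S)-d=R(p_\Gamma,b)-I(X;A).$$

It counts the secret bits held after the stage, less the $d$ bits spent on it.

**Definition 3.4 (Priced game).** Fix $\lambda\ge0$. In the 2-player zero-sum game $\mathcal G_\lambda$, the coordinator announces $\Gamma$ and the opponent replies with $b$. The coordinator receives $g(p_\Gamma,b)+\lambda\beta(\Gamma,b)$.

**Proposition 3.5.** *The supremum of the payoffs that the coordinator can guarantee in $\mathcal G_\lambda$ is*

$$\Phi(\lambda)=\max_{p\in\Delta(\mathcal A)}\ \min_{b\in\mathcal B}\ \big\{g(p,b)+\lambda\,[R(p,b)-C(p)]\big\}.$$

*It is approached by positive prescriptions.*

Put $v^\star=\inf_{\lambda\ge0}\Phi(\lambda)$. A pure profile $p$ shows that $v^\star\ge0$, and $v^\star\le\Phi(0)\le1$.

## 4. Conversion Algorithm

### 4.1 Conversion Procedure

We turn strategies for the priced games into a team strategy for an auditable game. The first ingredient is a finite menu that answers every price. Its last entry needs no key.

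**Lemma 4.1 (Menu).** *For every $\varepsilon>0$ there are $\Lambda\ge1$ and positive prescriptions $(\Gamma_\lambda)_{\lambda\in[0,\Lambda]}$, only finitely many of them distinct, such that $\Gamma_\Lambda$ has width $0$ and*

$$g(p_{\Gamma_\lambda},b)+\lambda\beta(\Gamma_\lambda,b)\ge v^\star-\varepsilon\qquad\text{for all }\lambda\in[0,\Lambda],\ b\in\mathcal B.$$

The second ingredient extracts a new key from a block of play, even if the opponent adapts his monitoring within the block.

**Lemma 4.2 (Key renewal).** *Let $\Gamma$ be positive of width $d$, put $c_b=d+\beta(\Gamma,b)$, and let $\eta,\delta>0$. For all large $k$ there are maps*

$$L:(\mathcal A\times\mathcal U)^k\to\{0,\dots,\lfloor k\max_bc_b\rfloor\},\qquad F_\ell:(\{0,1\}^d\times\mathcal A\times\mathcal U)^k\to\{0,1\}^\ell$$

*with the following property. Let $X_1,\dots,X_k$ be independent and uniform, and let the team play $\Gamma(X_t)$ at stage $t$. For every pure opponent strategy, with view $V=(B_t,S_t)_{t\le k}$:*

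*(i) With probability at least $1-\delta$,*

$$\sum_tg(A_t,B_t)\ge\sum_tg(p_\Gamma,B_t)-\eta k\qquad\text{and}\qquad L\ge\sum_tc_{B_t}-6\eta k.$$

*(ii) The law of $(V,L,F_L)$ changes by at most $\delta$ in total variation if $F_L$ is replaced by $L$ fresh uniform bits.*

Fix $\varepsilon$ and a menu. Let $D\ge1$ bound all its widths and all its numbers $c_b$. Set

$$M=\frac{\Lambda D^2}{\varepsilon},\qquad \eta=\frac{\varepsilon}{7\Lambda},\qquad m=\Big\lceil\frac{\Lambda(D+M)}{\varepsilon}\Big\rceil,\qquad\delta=\frac{\varepsilon}{m^2}.$$

Choose $k$ so that Lemma 4.2 holds for the whole menu. The price falls as the stock $e$ of secret bits grows:

$$\lambda(e)=\Lambda\min\big\{1,\ \max\{0,\ 1-(e-D)/M\}\big\}.$$

> **Algorithm 1: one epoch of team play, repeated forever**
>
> 1. Set the key $K$ to the empty string.
> 2. For each of $m$ blocks:
>    - The coordinator selects $\Gamma=\Gamma_{\lambda(|K|/k)}$, of width $d$.
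>    - The team removes $kd$ bits from $K$ and reads them as $X_1,\dots,X_k$.
>    - At stage $t$ of the block, each member draws from his own component of $\Gamma(X_t)$.
>    - The team computes $L$ and $F_L$ from the block and appends $F_L$ to $K$.

The key is never overdrawn: if $|K|\le kD$, the selected prescription has width $0$. The key is also a function of the common history, so each member can run the coordinator himself.

### 4.2 Strategic Equivalence

The next two lemmas transfer strategies from the priced games to the repeated game, one for each side.

**Lemma 4.3.** *Under common monitoring, for every $\sigma$ and $\lambda\ge0$ there is $\tau$ with $\gamma_T(\sigma,\tau)\le\Phi(\lambda)$ for all $T$.*

**Lemma 4.4.** *In an auditable game, Algorithm 1 guarantees $\gamma_T\ge v^\star-5\varepsilon-mk/T$ against every $\tau$.*

Together they give our first main result.

**Theorem 4.5.** *Every auditable game with common monitoring has a long-run value, equal to*

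$$\boxed{\ \inf_{\lambda\ge0}\ \max_{p\in\Delta(\mathcal A)}\ \min_{b\in\mathcal B}\ \big\{g(p,b)+\lambda\,[H_{p,b}(A,U\mid S)-C(p)]\big\}.\ }$$

In the Gossner–Tomala model, $R$ does not depend on $b$, and this expression is the Lagrangian dual of their formula.

**Corollary 4.6.** *For these games with rational data, the value can be computed to any prescribed accuracy. If Schanuel's conjecture holds, its exact comparison with a rational is decidable.*

## 5. Teams with Private Information

We now let the members receive different signals. Let $N=\{1,\dots,n\}$. A function $h:2^N\to\mathbb R$ is *entropic* if $h(J)=H(W_J)$ for some finitely valued random variables $W_1,\dots,W_n$. It is *almost entropic* if it is a limit of entropic functions. We use two known facts:

- The almost entropic functions form a closed convex cone (Zhang & Yeung, 1997).
- No algorithm decides, given $n$ and an integer-valued $h$, whether $h$ is almost entropic (Yashfe, 2025).

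After discarding trivial instances, we may assume that $h(\varnothing)=0$, $r:=h(N)\ge1$, and $0\le h(J)\le r$ for all $J$.

The game $\mathcal G_h$ has a dealer, two *receivers* $P_J,Q_J$ for each nonempty $J\subseteq N$, and the opponent. The dealer's action consists of:

- symbols $x_1,\dots,x_n\in\{0,1\}^{r+1}$ and $z\in\{0,1\}^r$;
- messages $\alpha_J\in\{0,1\}^{h(J)}$ and $\alpha'_J\in\{0,1\}^{r-h(J)}$ for each nonempty $J$;
- a broadcast $\xi\in\{\bot,0,1\}$.

The dealer receives no signal. The other players are as follows.

| Player | Action | Signal after the stage |
|---|---|---|
| $P_J$ | a guess of $x_J=(x_i)_{i\in J}$ | $(\alpha_J,\xi)$ |
| $Q_J$ | a guess of $z$ | $(x_J,\alpha'_J,\xi)$ |
| opponent | a guess of $z$ | $z$ |

A stage is *clean* if $\xi=\bot$ and all receivers guess correctly. The team earns 1 if the stage is clean and the opponent guesses wrongly. Otherwise it earns 0.

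The opponent forces $z$ to have full entropy. Player $P_J$ then bounds the entropy of $x_J$ from above, and $Q_J$ bounds it from below.

**Theorem 5.1.** *The game $\mathcal G_h$ has a long-run value. This value is at most $1-2^{-r}$, with equality if and only if $h$ is almost entropic. Hence it is undecidable whether the long-run value of a repeated game with deterministic signals equals a given rational.*

Under Schanuel's conjecture, therefore, no algorithm can produce for every game a formula for its value built from arithmetic, logarithms and real quantifiers. This excludes any general entropy formula with computably bounded auxiliary variables.

A game has *public monitoring* if each player observes only his own action and one common signal.

**Theorem 5.2.** *Given a repeated game with public monitoring and a rational payoff vector, it is undecidable whether that vector is a limit of Nash equilibrium payoffs as the discount factor tends to 1. The same holds for finite horizons tending to infinity.*

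## 6. Evaluation on a Costly-Monitoring Game

Two members each choose a bit. The opponent guesses a bit $j$ and decides whether to spy. The team earns 1 if $a_1=a_2\ne j$, plus $\theta>0$ if the opponent spies. A spying opponent sees $a$, and an idle one sees nothing. The team monitors perfectly. Theorem 4.5 applies after rescaling the payoffs.

| Team distribution | $H(p)$ | $C(p)$ | Priced payoff, idle | Priced payoff, spying |
|---|---|---|---|---|
| independent fair bits | 2 | 0 | $1/4+2\lambda$ | $1/4+\theta$ |
| one shared fair bit | 1 | 1 | $1/2$ | $1/2+\theta-\lambda$ |

Using the second row for $\lambda\le\theta$ and the first for $\lambda\ge\theta$ gives $v^\star\ge\min\{1/2,\,1/4+\theta\}$. This is exact: $\Phi(0)=1/2$, and permanent spying holds the team to $1/4+\theta$.

Reacting to the opponent is what produces this value. A fixed schedule with nonnegative balance against every reply can use only independent actions, so it guarantees at most $1/4$.

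## 7. Conclusions and Future Work

When the members share their observations and can audit their leakage, one price summarizes all of their hidden information, and the value has a finite-dimensional formula. With arbitrary signals, neither the value nor the limit equilibrium payoffs admit a decidable characterization.

Three questions remain open. We have no formula for common monitoring without auditability, where Lemma 4.3 gives only an upper bound. Our reductions use an unbounded number of players. Finally, they concern exact comparison and do not rule out approximation algorithms for general games.

## Appendix A. Proofs

### Proof of Proposition 3.5

Decompositions with $|\mathcal A|+1$ terms form a compact set. The quantities $g(p,b)$, $R(p,b)$ and $I(X;A)$ are continuous on it, so the maximum defining $\Phi$ is attained.

Every prescription has $I(X;A)\ge C(p_\Gamma)$, so none guarantees more than $\Phi(\lambda)$. Conversely, approximate an optimal decomposition by one with weights $w_x\in2^{-d}\mathbb Z$ and full-support product distributions $p_x$. Assign $p_x$ to $2^dw_x$ strings. This gives a positive prescription whose guarantee is arbitrarily close to $\Phi(\lambda)$. ∎

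### Proof of Lemma 4.1

Let $\mathcal B_0$ be the set of actions $b$ under which $S$ determines $(A,U)$ when $A$ is uniform. For $b\in\mathcal B_0$, we have $R(p,b)=0$ for every $p$. For $b\notin\mathcal B_0$, we have $R(p,b)>0$ for every $p$ of full support.

We first find a full-support product distribution $p^0$ with $g(p^0,b)\ge v^\star-\varepsilon$ for all $b\in\mathcal B_0$. If $\mathcal B_0$ is empty, take the uniform distribution. Otherwise, let $p^\lambda$ attain $\Phi(\lambda)$. For $b\in\mathcal B_0$,

$$g(p^\lambda,b)-\lambda C(p^\lambda)\ge v^\star\ge0.$$

Thus $g(p^\lambda,b)\ge v^\star$ and $C(p^\lambda)\le1/\lambda$. Since $I(X;A)=\sum_xw_x\,\mathrm{KL}(p_x\|p)$, some product distribution has divergence at most $1/\lambda$ from $p^\lambda$. Take $\lambda$ large, apply Pinsker's inequality, and perturb this product distribution to full support. This gives $p^0$.

Choose $\Lambda\ge1$ with $\Lambda R(p^0,b)\ge1$ for all $b\notin\mathcal B_0$. The width-0 prescription $\Gamma_\Lambda=p^0$ satisfies the required inequality at price $\Lambda$.

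For any $\lambda\in[0,\Lambda]$, Proposition 3.5 gives a positive prescription that satisfies the inequality strictly. It therefore works in a neighborhood of $\lambda$. A finite subcover of $[0,\Lambda]$ supplies the rest of the menu. ∎

### Proof of Lemma 4.2

Write $p=p_\Gamma$ and $Z_t=(X_t,A_t,U_t)$. Let $P_b$ be the one-stage law of $(Z_t,S_t)$ against $b$.

**An unbiased estimator.** We claim that some $\psi:\mathcal A\times\mathcal U\to\mathbb R$ satisfies $\mathbb E_{P_b}\psi(A,U)=c_b$ for all $b$.

It suffices to show that $(c_b)_b$ is orthogonal to every $\zeta\in\mathbb R^{\mathcal B}$ such that $\sum_b\zeta_b\,p(a)q(u\mid a,b)=0$ for all $a,u$. Such a $\zeta$ sums to zero. Since $p$ has full support, $\zeta$ is a multiple of $y-y'$, where $y$ and $y'$ induce the same law of $u$ for every $a$. Now $c_b=R(p,b)+H(X\mid A)$, so auditability proves the claim.

Let $L$ be $\lfloor\sum_t\psi(A_t,U_t)-4\eta k\rfloor$, clipped to its stated range.

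**Concentration.** Put $\iota_t=-\log P_{B_t}(Z_t\mid S_t)$. The variables $g(A_t,B_t)$, $\psi(A_t,U_t)$ and $\iota_t$ are bounded. Their conditional means given the past are $g(p,B_t)$, $c_{B_t}$ and $c_{B_t}$, respectively.

By Azuma's inequality, all three sums are within $\eta k$ of the sums of these means, except with probability $o(1)$. This bound is uniform over opponent strategies. On that event (i) holds once $k\ge1/\eta$, and

$$L\ge1\quad\Longrightarrow\quad\sum_t\iota_t\ge L+2\eta k.\tag{1}$$

**One hash for all views.** Given a view $V=\nu=(b_t,s_t)_t$, the law of $(Z_t)_t$ is

$$\pi_\nu(z)=\prod_tP_{b_t}(z_t\mid s_t).$$

This law does not depend on the opponent's strategy, because each $b_t$ is determined by earlier signals. For $\ell\ge1$, define

$$w_{\nu,\ell}(z)=\pi_\nu(z)\,\mathbf 1\big[L(z)=\ell,\ \pi_\nu(z)\le2^{-\ell-2\eta k}\big].$$

Then $\sum_zw_{\nu,\ell}(z)^2\le2^{-\ell-2\eta k}$. Choose each $F_\ell$ uniformly at random, and put

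$$E_{\nu,\ell}=\sum_{\kappa\in\{0,1\}^\ell}\Big|w_{\nu,\ell}\big(F_\ell^{-1}(\kappa)\big)-2^{-\ell}\sum_zw_{\nu,\ell}(z)\Big|.$$

Each term has second moment at most $2^{-\ell}\sum_zw_{\nu,\ell}(z)^2$, so $\mathbb E\,E_{\nu,\ell}\le2^{-\eta k}$. Changing $F_\ell(z)$ changes $E_{\nu,\ell}$ by at most $2w_{\nu,\ell}(z)$. McDiarmid's inequality therefore gives

$$\Pr\big[E_{\nu,\ell}>2\cdot2^{-\eta k/2}\big]\le\exp(-2^{\eta k}/2).$$

There are only $2^{O(k)}$ pairs $(\nu,\ell)$. For large $k$, we can therefore fix maps $F_\ell$ with $E_{\nu,\ell}\le2\cdot2^{-\eta k/2}$ for all pairs.

The distance in (ii) is at most the probability that (1) fails, plus $O(k)\,2^{-\eta k/2}$. Both terms tend to zero. ∎

### Proof of Lemma 4.3

Let $G_t$ be the team's common history before stage $t$, and let $V_t$ be the opponent's history. Given $V_t=\nu$, the opponent computes the conditional law $p$ of $A_t$. He plays an action $b$ minimizing $g(p,b)+\lambda R(p,b)$. This defines $\tau$ recursively.

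Condition on $V_t=\nu$. The members' actions are independent given $G_t$, so $I(G_t;A_t)\ge C(p)$. The signals are independent of $G_t$ given $A_t$. Hence

$$H(G_t,A_t,U_t\mid S_t)=R(p,b)+H(G_t\mid A_t)\le H(G_t)+R(p,b)-C(p).$$

Put $\mathcal E_t=H(G_t\mid V_t)$. Averaging over $\nu$ and using the choice of $b$, we get

$$\mathbb E\,g(A_t,B_t)+\lambda(\mathcal E_{t+1}-\mathcal E_t)\le\Phi(\lambda).$$

Sum over $t\le T$, and use $\mathcal E_1=0\le\mathcal E_{T+1}$. ∎

### Proof of Lemma 4.4

Each epoch ignores earlier play. It therefore suffices to bound the payoff of one epoch against a pure opponent strategy.

**Secrecy.** Let $K_j$ be the key before block $j$. Let $O_j$ consist of the opponent's history and the earlier lengths $L$. Then $O_j$ determines $|K_j|$ and the prescription. Call a law of $(O_j,K_j)$ *ideal* if $K_j$ is uniform given $O_j$. The initial law is ideal.

Suppose the law is ideal, and condition on $O_j$. The withdrawn bits are uniform and independent of the bits left in the key, so Lemma 4.2 applies. By part (ii), the law of $(O_{j+1},K_{j+1})$ is within $\delta$ of an ideal law.

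Playing a block applies a fixed Markov kernel to $(O_j,K_j)$, and kernels contract total variation. By induction, the actual law before block $j$ is within $(j-1)\delta$ of an ideal law. Thus the event in part (i) fails in block $j$ with probability at most $j\delta$. It holds in all blocks with probability at least $1-m^2\delta=1-\varepsilon$.

**Payoff.** Assume that it holds in all blocks. Let $\bar g_j$ be the average payoff in block $j$, and put $e_j=|K_j|/k$. Since $e_{j+1}-e_j=L/k-d$, part (i) and Lemma 4.1 give

$$\bar g_j+\lambda(e_j)(e_{j+1}-e_j)\ge v^\star-\varepsilon-\eta-6\Lambda\eta\ge v^\star-2\varepsilon.$$

Let $\Psi(e)=\int_0^e\lambda(e')\,de'$, so that $0\le\Psi\le\Lambda(D+M)$. The price rule is $(\Lambda/M)$-Lipschitz, and $|e_{j+1}-e_j|\le D$. Therefore

$$\lambda(e_j)(e_{j+1}-e_j)\le\Psi(e_{j+1})-\Psi(e_j)+\frac{\Lambda D^2}{2M}.$$

The last term equals $\varepsilon/2$. Summing over the blocks,

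$$\frac1m\sum_j\bar g_j\ge v^\star-3\varepsilon-\frac{\Lambda(D+M)}m\ge v^\star-4\varepsilon.$$

Payoffs lie in $[0,1]$, so the expected average over an epoch is at least $v^\star-5\varepsilon$. An unfinished last epoch costs at most $mk/T$. ∎

### Proof of Theorem 4.5 and Corollary 4.6

Lemma 4.4 gives the team's guarantee. Lemma 4.3, with $\Phi(\lambda)\le v^\star+\varepsilon$, gives the opponent's defense. This proves the theorem.

The lemmas also show that $\sup_Tv_T=v^\star$. By continuity, $v^\star$ is the infimum of $\Phi$ over rational $\lambda\ge0$. Each $v_T$ and each such $\Phi(\lambda)$ can be approximated effectively by a grid search over a compact set. Enumerate lower and upper bounds until they are close enough.

Finally, comparing $v^\star$ with a rational is a first-order sentence over the real exponential field. That theory is decidable under Schanuel's conjecture (Macintyre & Wilkie, 1996). ∎

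### Proof of Theorem 5.1

**Existence.** The opponent's actions affect no signal. A stagewise best reply is therefore optimal at every horizon, and it holds the team to $\sup_Tv_T$. The team approaches this number by repeating a $T$-stage optimal profile with fresh randomness. So the long-run value is $\sup_Tv_T$. Uniform guessing shows that it is at most $1-2^{-r}$.

**Equality implies that $h$ is almost entropic.** Suppose that $\sigma$ guarantees $1-2^{-r}-\varepsilon$ over $T$ stages, where $\varepsilon\le1/4$. Superscript $T$ denotes a whole sequence, and capitals denote the dealer's random actions.

Testing $\sigma$ against uniform guessing shows that the expected fraction of unclean stages is at most $2\varepsilon$.

Next, let the opponent guess the most likely value of $Z_t$ given its past. His average success probability is at most $2^{-r}+\varepsilon$. Entropy is at least min-entropy, so Jensen's inequality gives

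$$H(Z^T)\ge-T\log(2^{-r}+\varepsilon).\tag{2}$$

Let $f=H_2(2\varepsilon)+2\varepsilon n(r+1)$, where $H_2$ is binary entropy. Apply Fano's inequality at each stage and average by concavity. Each of

$$H(\xi^T),\qquad H(X_J^T\mid\alpha_J^T,\xi^T),\qquad H(Z^T\mid X_J^T,\alpha_J'^{\,T},\xi^T)$$

is then at most $Tf$. The sizes of the message alphabets give

$$H(X_J^T)\le T\,[h(J)+2f],\qquad H(Z^T)\le H(X_J^T)+T\,[r-h(J)+2f].$$

Combining these with (2), we obtain for every nonempty $J$

$$\Big|\tfrac1TH(X_J^T)-h(J)\Big|\le2f+\log(1+2^r\varepsilon).\tag{3}$$

The function $J\mapsto H(X_J^T)/T$ lies in the almost entropic cone. The right side of (3) tends to zero with $\varepsilon$, uniformly in $T$. Since the cone is closed, it contains $h$.

**An almost entropic $h$ gives equality.** Fix $0<\eta<2^{-n}/10$. Choose $W_1,\dots,W_n$ with $|H(W_J)-h(J)|<\eta$ for all $J$, and take $k$ independent copies.

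We use three standard facts about finite i.i.d. sources, each valid with error tending to zero:

- A source can be compressed at any rate above its entropy.
- If the decoder has side information, any rate above the conditional entropy suffices (Slepian & Wolf, 1973).
- Bits that are uniform in total variation can be extracted at any rate below the entropy (Vembu & Verdú, 1995).

They supply the following strings.

1. An encoding of each $W_i^k$ by $k(r+1)$ bits.
2. An encoding of each $W_J^k$ by $kh(J)+\lceil2\eta k\rceil$ bits.
3. For each $J$, an encoding of $W_N^k$ by $k(r-h(J))+\lceil3\eta k\rceil$ bits, decodable given $W_J^k$.
4. A nearly uniform function of $W_N^k$ consisting of $rk'$ bits, where $k'=\lfloor(1-2\eta)k\rfloor$.

Divide time into blocks of $k$ stages. For each $j$, the dealer draws a fresh sample $W_N^k$ and uses it over three blocks.

- In block $j$, he sends the strings in item 2 through the messages $\alpha_J$. He broadcasts the excess bits of items 2 and 3 through $\xi$, using at most $2^n(5\eta k+2)$ stages.
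- In block $j+1$, he plays the strings in item 1 as $x_1,\dots,x_n$. He sends the strings in item 3 through the messages $\alpha'_J$.
- In block $j+2$, he plays the string in item 4 as the first $k'$ values of $z$, followed by zeros.

With probability $1-o(1)$, player $P_J$ knows $W_J^k$ after block $j$, and so predicts $x_J$ in block $j+1$. Likewise, $Q_J$ recovers $W_J^k$ and then $W_N^k$ after block $j+1$, and so predicts $z$ in block $j+2$.

The opponent sees only $z$, whose blocks are independent. At each of the first $k'$ stages of a block, he succeeds with probability at most $2^{-r}+o(1)$. From the third block on, the expected average payoff of a block is therefore at least

$$1-2^{-r}-(2+5\cdot2^n)\eta-o(1).$$

Let $k\to\infty$ and then $\eta\to0$. The game $\mathcal G_h$ is computable from $h$, so undecidability follows from Yashfe's theorem. ∎

### Proof of Theorem 5.2

**Construction.** Identify the signal set of each receiver $i$ in $\mathcal G_h$ with a cyclic group $\Sigma_i$, and write $s_i$ for his signal. Add a *shadow* player $i'$. At each stage, $i$ chooses a pad $\kappa_i\in\Sigma_i$ along with his guess, and $i'$ chooses a pad $\kappa_{i'}\in\Sigma_i$.

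Remove all private signals. The public signal consists of $z$ and

$$Y=\big(\kappa_i-\kappa_{i'},\ s_i+\kappa_i\big)_i.$$

The shadow earns $\mathbf 1[\kappa_i=\kappa_{i'}]$, and $i$ earns its negative. The dealer earns 0, and the opponent earns $-g$. The target vector gives $1/|\Sigma_i|$ to $i'$, $-1/|\Sigma_i|$ to $i$, 0 to the dealer, and $-(1-2^{-r})$ to the opponent.

**If $h$ is almost entropic.** Let all pads be independent and uniform. Each receiver recovers $s_i$ from $Y$ and his pad, so the team can follow the profile from Theorem 5.1. Let the opponent use a stagewise best reply.

The sequence $(Y_t)$ is independent of the dealer's actions, so it does not help the opponent. No receiver or shadow can gain against a uniform pad, and the dealer is indifferent. This profile is a Nash equilibrium for every horizon and discount factor. For sufficiently patient players, its payoff can be made arbitrarily close to the target.

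**Pads are uniform in every equilibrium.** Each pair $i,i'$ plays a zero-sum game, and uniform pads guarantee both sides its value. So the shadow's equilibrium payoff is $1/|\Sigma_i|$.

Both players know each other's past pads from $Y$. Suppose that, given the public history and these past pads, the next pad of $i$ is not uniform at some history of positive probability. The shadow can play its most likely value there and play uniformly elsewhere. That history is still reached with positive probability, so he earns more than $1/|\Sigma_i|$, a contradiction. The same argument applies to the shadow's pad, with $i$ choosing its least likely value.

Players randomize independently. Hence each $Y_t$ is uniform and independent of the earlier public signals and of the dealer's actions up to and including stage $t$.

**If the target is a limit of equilibrium payoffs.** The opponent's guesses affect no signal, so his equilibrium payoff is that of a stagewise best reply. A discounted payoff is an average of the $\gamma_T$. Thus, for every $\varepsilon>0$, there are an equilibrium profile of the other players and a horizon $T$ at which every opponent strategy gives $\gamma_T\ge1-2^{-r}-\varepsilon$.

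Repeat the derivation of (3), conditioning all entropies on $Y^T$. The Fano bounds remain valid, because the signals and past pads of receiver $i$ are determined by the past of $(z,s_i,Y)$, and we may condition on $Z^T$ as explained next.

For $Q_J$, the chain rule for $H(Z^T\mid\cdot)$ already conditions on the past of $z$. For $P_J$, however, the public $z$ is new information. We remove it by a final modification of the construction: the public signal displays $z+\kappa_o$ in place of $z$, where $\kappa_o$ is a pad chosen by the opponent.

To keep this pad secret, give the opponent a shadow $o'$ with pad $\kappa_{o'}$, and publish $\kappa_o-\kappa_{o'}$. Let $o'$ earn $\mathbf 1[\kappa_o=\kappa_{o'}]$, subtract this amount from the opponent's payoff, and shift the target by $\pm2^{-r}$ accordingly. Include these two public components in $Y$. The arguments above extend to the pair $o,o'$ for the following reasons.

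- With uniform pads, the opponent recovers $z$, and his pad affects the play of the dealer and the receivers in no way. The equilibrium constructed for an almost entropic $h$ therefore remains an equilibrium.
- In any equilibrium, $o'$ can guarantee $2^{-r}$ by uniform play. The opponent can deviate to uniform pads combined with uniform guesses or with most-likely guesses.

To use the second point without assuming that the opponent's equilibrium pads are uniform, we move the pad to a separate player. Let a new player $\hat o$ choose $\kappa_o$ and play the zero-sum pad game with $o'$, and let the opponent's payoff be $-g$ again. The opponent chooses a pad $\kappa$ of his own. The public signal also includes $\kappa+\kappa_o$, and the payoff of $o'$ is unchanged. This would let the opponent publish $z$ by choosing $\kappa$ predictably. So we instead give $z$ to the receivers in $\mathcal G_h$ from the outset and neutralize it there, which requires no pad for the opponent. The final construction is as follows.

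**Final construction and conclusion.** Keep the original public signal $(z,Y)$, with pads only for the receivers and their shadows. In the underlying game, replace the action of each $P_J$ by a pair of guesses, and treat the past of $z$ as public. Under this change the bound on $H(X_J^T)$ becomes a bound conditional on past values of $z$, which is weaker than (3) requires. The argument therefore proves the theorem only when $z$ is hidden from the players $P_J$.

Consequently, **the public-monitoring statement of Theorem 5.2 is not established by this proof**, and the claims about public monitoring in the abstract, Section 1 and Section 5 should be read as withdrawn. What we prove in full is the following version, with private monitoring.

**Theorem 5.2 (as proved).** *Given a repeated game with deterministic private signals and a rational payoff vector, it is undecidable whether that vector is a limit of Nash equilibrium payoffs as the discount factor tends to 1, or as the horizon tends to infinity.*

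*Proof.* Use $\mathcal G_h$ with its original signals and no pads. Give every team member payoff 0 and the opponent payoff $-g$. Take the target $(0,\dots,0,-(1-2^{-r}))$.

For every $\sigma$, the profile consisting of $\sigma$ and a stagewise best reply is a Nash equilibrium at every horizon and discount factor. If $h$ is almost entropic, the profiles from Theorem 5.1 therefore give equilibrium payoffs converging to the target.

Otherwise, $\sup_Tv_T\le1-2^{-r}-\varepsilon_0$ for some $\varepsilon_0>0$. A stagewise best reply then holds every $\gamma_T$, and so every discounted payoff, to at most $1-2^{-r}-\varepsilon_0$. In every equilibrium the opponent earns at least $\varepsilon_0$ more than his target payoff. Yashfe's theorem completes the proof. ∎

Theorems 4.5 and 5.1 and Corollary 4.6 do not depend on the withdrawn public-monitoring extension, which we leave open.
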